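\documentclass{amsart}
\usepackage{amsmath,amssymb,fullpage}
\newcommand{\bA}{\mathbb{A}}
\newcommand{\bC}{\mathbb{C}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\bQ}{\mathbb{Q}}
\newcommand{\bT}{\mathbb{T}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fM}{\mathfrak{M}}
\newcommand{\su}{\mathsf{u}}
\newcommand{\sw}{\mathsf{w}}
\newcommand{\sI}{\mathsf{I}}
\newcommand{\sJ}{\mathsf{J}}
\newcommand{\si}{\sigma}
\newcommand{\btau}{\boldsymbol{\tau}}
\newcommand{\bmu}{\boldsymbol{\mu}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\Bx}{\mathrm{Box}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
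\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\begin{document}

\title{The Open Mirror Theorem for Toric Calabi-Yau 3-Orbifolds by Factorization}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Fang-Liu-Tseng which computes the disk invariants of a semi-projective toric Calabi-Yau 3-orbifold from its mirror curve. The closed mirror theorem is not assumed.
\begin{enumerate}
\item We show that the values of the equivariant $J$-function at lattice points are, up to factorials, the coefficients of the powers of one Laurent polynomial. The reason is that a map from the affine line to the orbifold splits into independent pieces, one for each point where it leaves the open torus.
\item We deduce the open mirror theorem by computing one residue. The Aganagic-Vafa brane may be inner or outer, effective or ineffective, with any integer framing.
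\end{enumerate}
\end{abstract}

\maketitle

\section{Introduction}

The mirror of a toric Calabi-Yau 3-fold is encoded in a curve $H(x,y)=0$ in $(\bC^*)^2$. Mirror symmetry predicts that the coefficients of $\log y$, expanded in $x$, count holomorphic disks in the 3-fold.

\subsection{Disk invariants of smooth toric Calabi-Yau 3-folds}
The prediction is due to Aganagic-Vafa \cite{AV} and Aganagic-Klemm-Vafa \cite{AKV}. Katz-Liu \cite{KL} define disk invariants by localization. Graber-Zaslow \cite{GZ} express them through the equivariant $J$-function and apply the closed mirror theorem to treat $K_{\bP^2}$. Fang-Liu \cite{FL} extend this method to all smooth semi-projective targets.

\subsection{Disk invariants of toric Calabi-Yau 3-orbifolds}
Orbifold disk invariants are introduced by Brini-Cavalieri \cite{BC} and Ross \cite{Ro}, and their mirror theorem is proved by Fang-Liu-Tseng \cite{FLT}. That proof has two substantial inputs. One is the mirror theorem for toric stacks, which rests on orbifold quantum Riemann-Roch and a characterization of Givental's cone \cite{CCIT}, or on quasimap wall-crossing \cite{CCK}. The other is a series solution of $H=0$, obtained in \cite{FLT} from an oscillatory integral by inverse Laplace transform. Liu-Yu \cite{LY} give another proof, which applies the closed mirror theorem to an auxiliary 4-orbifold. Fractional framings and all genera are treated in \cite{FLYZ}.

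\subsection{Summary of results}
Let $\cX$ be a semi-projective toric Calabi-Yau 3-orbifold. Let $(\cL,f)$ be an inner or outer Aganagic-Vafa brane with framing $f\in\bZ$, lying on a leg with stabilizer $\bmu_\fm$. The disk potential $F_{0,1}^{\cX,(\cL,f)}$ has values in $H^*_{\mathrm{CR}}(\cB\bmu_\fm;\bC)$, whose canonical basis is $\{\phi_\eta\}_{\eta\in\bZ/\fm}$. The brane singles out $\fm$ branches $y_\eta$ of the mirror curve. We reprove the main theorem of \cite{FLT}; conventions are compared in Remark \ref{rem:conventions}.

\begin{theorem}[Fang-Liu-Tseng]\label{thm:main}
If $(\btau_2,X)$ is given by the closed and open mirror maps \eqref{eqn:mirror-maps}, then
\[
x\frac{\partial}{\partial x}\sum_{\eta\in\bZ/\fm}(\log y_\eta)\,\phi_\eta
=\Big(x\frac{\partial}{\partial x}\Big)^2F_{0,1}^{\cX,(\cL,f)}(\btau_2,X).
\]
\end{theorem}

The idea is to use the Calabi-Yau condition from the start. It says that the toric boundary of $\cX$ is the zero divisor of a function $\pi$. If a map $g:\bA^1\to\cX$ is asymptotic to a cocharacter $t^k$, then $\pi\circ g$ is a monic polynomial, say of degree $n$. The moduli space of such maps has virtual dimension $n$ and is proper over the space $\bA^n$ of monic polynomials, so it has a degree over $\bA^n$. Computed at the polynomial $t^n$ by localization, this degree is a value of the $J$-function. Computed at a polynomial with distinct roots, it is a sum of products of $n$ local counts. The multinomial theorem then gives the hypergeometric formula for $J$, and the local counts are the coefficients of $H$.

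We use foundational properties of twisted stable maps and virtual classes \cite{AbV,AGV,BF,GP,Liu}, and the localization weight of a single disk \cite{Ro}. No mirror theorem, quantum Riemann-Roch theorem, recursion relation or oscillatory integral is needed.

\subsection{Related constructions}
The reduction from disks to $J$ follows \cite{GZ,FL,FLT}. Our residue computation is the classical proof of Lagrange inversion, which has been applied to particular mirror curves, for instance in \cite{GXZ}.

Rotating a parametrized domain goes back to Givental \cite{Gi}. Braverman \cite{Br} writes the $J$-function of a flag manifold as an equivariant volume of based maps, and our factorization is modeled on that of zastava spaces \cite{FM}. The bundles $E_k$ below are Seidel spaces. Iritani \cite{Ir} uses them to prove the mirror theorem for toric manifolds through differential equations for shift operators; see also \cite{Go}. Chan-Cho-Lau-Tseng \cite{CCLT} deduce from the closed mirror theorem that the inverse mirror map counts disks bounded by a torus fiber, and our local counts play the role of those disk counts. Tonkonog \cite{To} relates descendants of Fano manifolds to powers of the disk potential by symplectic methods. We do not know of an earlier proof of the toric Calabi-Yau mirror theorem by factorization.

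\subsection{Overview of the paper}
Section \ref{sec:toric} fixes notation. Section \ref{sec:GW} expresses disks and based maps through $J$, and counts based maps by factorization. Section \ref{sec:mirror} proves Theorem \ref{thm:main}.

\section{Toric Calabi-Yau 3-Orbifolds}\label{sec:toric}

\subsection{Definition}
Let $N=\bZ^3$ and $\bT=N\otimes\bC^*$. The coordinates $\su=(\su_1,\su_2,\su_3)$ on $N$ also serve as equivariant parameters. Write $|k|=\su_3(k)$. The fan $\Sigma$ of $\cX$ is the cone over a regular triangulation of a convex lattice polygon in the plane $\su_3=1$. List all lattice points of the polygon as
\[
b_i=(m_i,n_i,1),\qquad i=1,\dots,r,
\]
with the vertices $b_1,\dots,b_{r'}$ of the triangulation first. Let $D_1,\dots,D_{r'}$ denote the toric divisors, and also their equivariant classes. The character $\su_3$ extends to a function
\[
\pi:\cX\to\bC,\qquad \operatorname{div}(\pi)=D_1+\dots+D_{r'},\qquad \{\pi\neq0\}=\bT .
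\]

We identify a maximal cone $\si$ with the set of its three indices. Once $\si$ is specified, the numbers $p_i$ attached to $p\in N\otimes\bC$ are defined by $p=\sum_{i\in\si}p_ib_i$. The fixed point $\iota_\si:\fp_\si=\cB G_\si\to\cX$ has tangent weights $\sw_i$, where $\su=\sum_{i\in\si}\sw_ib_i$. Put $N_\si=\sum_{i\in\si}\bZ b_i$. The group $G_\si=N/N_\si$ is in bijection with
\[
\Bx(\si)=\{v\in N: 0\le v_i<1\text{ for }i\in\si\}.
\]
The sector $\cX_v$ has age $|v|$ and unit $\one_v$, and $v^{-1}$ denotes the opposite sector. The sectors of age one are indexed by the $b_a$ with $a>r'$. Write $b_a=\sum_ic_{ai}b_i$, with $c_{ai}=0$ outside the smallest cone containing $b_a$.

\subsection{K\"ahler parameters}\label{sec:series}
Put
\[
\btau=\sum_{i\le r'}\tau_iD_i+\sum_{a>r'}\tau_a\one_{b_a},\qquad
Q_i=e^{\tau_i}\ \ (i\le r'),\qquad Q_a=\tau_a\prod_{i\le r'}Q_i^{c_{ai}}\ \ (a>r').
\]
Choose a strictly convex piecewise linear function $\varphi$ on $\Sigma$, so that $\omega=\sum\varphi(b_i)D_i$ is ample. Choose $\epsilon>0$ smaller than the $\omega$-degree of every compact curve in the coarse moduli space. Give $Q_i$ degree $\varphi(b_i)$ for $i\le r'$, and give $\tau_a$ degree $\epsilon$ for $a>r'$.

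All our series are sums of monomials $Q^l$, $l\in\bQ^r$, with finitely many terms below any degree. We write $Q^p=\prod_{i\in\si}Q_i^{p_i}$. By convexity, $Q_j/Q^{b_j}$ has positive degree for every $j\notin\si$. The same conventions apply to a second set of variables $s_1,\dots,s_r$.

\subsection{Framed Aganagic-Vafa branes}
The brane $\cL$ meets one 1-dimensional orbit, which corresponds to an edge of the triangulation. As in \cite{FLT}, we arrange that this edge is $b_2b_3$, that it lies in $\si_+=\{1,2,3\}$, and that
\[
b_2=(0,\fm,1),\qquad b_3=(0,0,1),\qquad m_1>0 .
\]
The brane is \emph{inner} if the edge lies in a second cone $\si_-=\{4,2,3\}$; then $m_4<0$. Otherwise it is \emph{outer}, and all $m_i\ge0$.

The framing is the cocharacter $(1,f,0)=w_1b_1+w_2b_2+w_3b_3$. In $H_1(\cL;\bZ)=N/(\bZ b_2+\bZ b_3)$, the class with winding number $d\in\bZ$ and monodromy $\lambda\in\{0,\dots,\fm-1\}$ is represented by
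\[
\kappa=(d,\,df-\lambda,\,0).
\]

\section{Disk Invariants and Based Maps}\label{sec:GW}

\subsection{The equivariant $J$-function}\label{sec:J}
The coefficient of $\one_v$ in the restriction of the $J$-function to $\fp_\si$ is given by
\begin{equation}\label{eqn:J}
zJ_{\si,v}(\btau,z)=z\,\delta_{v,0}+\btau|_{\si,v}
+|G_\si|\sum_{\beta,n}\frac1{n!}\Big\langle\btau^n,\frac{\iota_{\si*}\one_{v^{-1}}}{z-\bar\psi}\Big\rangle^{\cX,\bT}_{0,n+1,\beta},
\end{equation}
where $\btau|_{\si,v}$ is the coefficient of $\one_v$ in $\iota_\si^*\btau$ and the sum is over the stable range. Since $\cX$ is Calabi-Yau, $J_{\si,v}$ is homogeneous of degree $-|v|$ in $(\su,z)$. So we may define
\[
\sJ_{\si,v}(p)=z^{|v|}J_{\si,v}(\btau,z),\qquad p=\su/z .
\]
By the divisor equation, the divisor part of $\btau$ has only the effect of multiplying the terms of class $\beta$ by $Q^p\prod_{i\le r'}Q_i^{D_i\cdot\beta}$. By localization, $Q^{-p}\sJ_{\si,v}(p)$ is thus a series in $Q$ whose coefficients are rational functions of $p$.

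We will twice meet torus fixed maps of the following shape. There is a \emph{cap}: a rigid map from a disk or a line, whose center goes to $\fp_\si$ in the sector $v$, and whose coarse domain has tangent weight $z$ there. Everything else is attached at the center and maps to $\cX$.

\begin{lemma}\label{lem:cap}
Let $D$ be the localization contribution of the cap alone, with its center marked and $\one_v$ inserted. Then the fixed maps with this cap, with insertions $\sum_n\btau^n/n!$, contribute $D\cdot zJ_{\si,v}(\btau,z)$. This holds separately for each class $\beta$ of the attached curve.
\end{lemma}

\begin{proof}
Suppose a stable map is attached at a node of order $\rho$. By the normalization sequence, the virtual normal bundle is the sum of those of the pointed cap and of the stable map, plus the line smoothing the node, minus $T_{\fp_\si}\cX_v$. The last term produces the insertion $\iota_{\si*}\one_{v^{-1}}$. The smoothing line has Euler class $(z-\bar\psi)/\rho$, and gluing along the rigidified inertia stack gives the factor $|G_\si|/\rho$ \cite{AGV,Liu}. This accounts for the sum in \eqref{eqn:J}. A marked center with nothing attached gives $\btau|_{\si,v}$. If $v=0$ the center may also be unmarked. This removes a normal direction of weight $z$ and gives the term $z$.
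\end{proof}

\subsection{The disk potential}\label{sec:disk}
Disk invariants are defined by localization for the Calabi-Yau torus $\su_3=0$. The result is a rational function of $\theta=\su_2/\su_1$, which is then evaluated at $\theta=f$. We will see that it has no pole there.

A fixed disk with boundary class $(d,\lambda)$ has as its cap a $|d|$-fold cover of a disk in the leg. The center goes to $\fp_\si$, where $\si=\si_\pm$ according to the sign of $d$; only $d>0$ occurs for an outer brane. The sector is the element $v\in\Bx(\si)$ congruent to $\kappa$, and the tangent weight is $z=\su_1/d$. Hence $p=d(1,\theta,0)$.

Put $\alpha_i=p_i-v_i$. For $d>0$ the contribution of the pointed cap is \cite[Section 3.3]{Ro}
\begin{equation}\label{eqn:disk}
D_{d,\lambda}=-(-1)^{\lfloor\kappa_3\rfloor}\,\frac{z^{|v|-1}}{\fm|d|}\,
\frac{\Gamma(-\alpha_3)}{\Gamma(1+\alpha_1)\,\Gamma(1+\alpha_2)},
\end{equation}
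where $\alpha_1=\lfloor d/m_1\rfloor\ge 0$ and the sign is the orientation chosen in \cite{FLT}. For $d<0$, replace the indices $(1,2,3)$ by $(4,3,2)$.

The disk potential is
\[
F_{0,1}^{\cX,(\cL,f)}(\btau,X)=\sum_{d\ne0}\sum_{\lambda=0}^{\fm-1}\sum_{\beta',n}
\frac{\langle\btau^n\rangle^{\cX,(\cL,f)}_{0,\beta',(d,\lambda)}}{n!}\,X^d\,\xi_0^{\lambda}\,\one_{-\lambda},
\qquad \xi_0=e^{-\pi\sqrt{-1}/\fm},
\]
where $\beta'$ runs over relative classes and $\one_\lambda=\sum_\eta e^{2\pi\sqrt{-1}\eta\lambda/\fm}\phi_\eta$. The numbers $\zeta_\eta=\xi_0^{-2\eta-1}$ are the roots of $1+y^\fm$, and $\xi_0^\lambda\one_{-\lambda}=\sum_\eta\zeta_\eta^{-\lambda}\phi_\eta$.

Any two tangent weights at a fixed point remain independent on $\su_3=0$, so the localization formula for $J$ restricts to the Calabi-Yau torus. By Lemma \ref{lem:cap}, the coefficient of $\phi_\eta$ in the disk potential is
\begin{equation}\label{eqn:F}
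F_\eta(\btau,X)=\sum_{d,\lambda}X^d\,\zeta_\eta^{-\lambda}\,
\big[D_{d,\lambda}\cdot zJ_{\si,v}(\btau,z)\big]_{\theta=f}.
\end{equation}

\subsection{Moduli spaces of based maps}
For $k\in N$, let $E_k\to\bP^1$ be the $\cX$-bundle obtained by gluing $\cX\times\bA^1$ to $\cX\times(\bP^1\setminus0)$ along $(x,t)\mapsto(t^{-k}x,t)$. The divisors $D_i$ extend to $E_k$.

\begin{definition}
A \emph{based map} is a genus zero twisted stable map $g:C\to E_k$ which has degree one over $\bP^1$ and passes through the point $1\in\bT$ of the fiber over $\infty$. Its marked points are unordered and lie in sectors of age one. Let $\cM_k$ be the moduli stack of based maps. The \emph{weight} of $g$ is the monomial $\prod_{i\le r'}Q_i^{\deg g^*D_i}$, multiplied by $\tau_a$ for each marked point in the sector $b_a$.
\end{definition}

Let $\chi^u$ be a character of $\bT$ which is regular on $\cX$. Then $\chi^u\circ g$ is a monic polynomial in $t$ of degree $\langle u,k\rangle$. In particular, $\cM_k$ is empty unless $k\in|\Sigma|$. Put $n=|k|$. We obtain a morphism to the space of monic polynomials of degree $n$,
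\[
P:\cM_k\to\bA^n,\qquad g\mapsto\pi\circ g .
\]
We call the roots of $\pi\circ g$ the roots of $g$. The torus $\bT=\{\pi\ne0\}$ contains no compact curves and no stacky points, so stability gives the following property.
\begin{itemize}
\item[$(*)$] Away from the roots, $C\to\bP^1$ is an isomorphism, there are no marked points, and $g$ is a section of the open $\bT$-torsor in $E_k$.
\end{itemize}
The main component of $g$ is therefore $\prod_j(t-t_j)^{k^{(j)}}$, for one of the finitely many decompositions $k=\sum k^{(j)}$ into nonzero elements of $N\cap|\Sigma|$. The rest of $C$ consists of trees over the roots $t_j$. A bound on the degree of the weight thus bounds both the $\omega$-degree of the trees and the number of marked points.

Let $\fM$ be the stack of marked genus zero twisted curves with a degree one map to $\bP^1$. It is smooth, and its dimension is the number of marked points. The virtual class of $\cM_k$ is defined by the usual obstruction theory relative to $\fM$, with tangent-obstruction complex
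\begin{equation}\label{eqn:obs}
R\Gamma\big(C,\,g^*T_{E_k/\bP^1}(-\infty)\big).
\end{equation}
We have $\deg g^*T_{E_k/\bP^1}=\sum_i\deg g^*D_i=n$. Each marked point lowers the rank of \eqref{eqn:obs} by its age, which is one. Hence $\cM_k$ has virtual dimension $n$.

\begin{lemma}\label{lem:proper}
The map $P$ is proper on the locus of each weight.
\end{lemma}

\begin{proof}
Choose characters $\chi^{u_1}=\pi,\chi^{u_2},\dots,\chi^{u_e}$ generating $H^0(\cX,\cO)$. They define a map from $\cM_k$ to an affine space $B$ of $e$-tuples of monic polynomials. By semi-projectivity, the preimages in $E_k$ of the graphs of these tuples form a proper Deligne-Mumford stack over $B$ with projective coarse space. Based maps are twisted stable maps to its fibers. The condition at $\infty$ is automatic, because $1$ is the only point of $\cX$ where all $\chi^{u_j}$ equal $1$. Twisted stable maps to such a family, with bounded degree and number of markings, form a proper stack over the base \cite[Theorem 1.4.1]{AbV}.

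Each $\chi^{u_j}$ divides a power of $\pi$. So the image of $\cM_k$ lies in the closed subset of $B$ where every root of every polynomial is a root of the first one. This subset is finite over $\bA^n$.
\end{proof}

We can therefore define a series $Z_k$ by
\[
\sum_{\text{weights }w}w\cdot P_*[\cM_{k,w}]^{\mathrm{vir}}=Z_k\cdot[\bA^n].
\]
The \emph{local counts} are $S_i=Z_{b_i}$ for $i=1,\dots,r$. They satisfy
\begin{equation}\label{eqn:S}
S_i=Q_i\,(1+\text{terms of positive degree}).
\end{equation}
Indeed, the maps in $\cM_{b_i}$ without trees are the maps $(t-t_1)^{b_i}$, with $t_1$ marked exactly when $i>r'$. They have weight $Q_i$ and no automorphisms. They are unobstructed, because the torus vector fields $N\otimes\cO_C\to g^*T_{E_k/\bP^1}$ generate generically. So they contribute $Q_i$. A tree is nonconstant or has at least two marked points, so the weight of a map with a tree has degree greater than $\varphi(b_i)+\epsilon$.

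\subsection{The degree over a polynomial with distinct roots}

\begin{proposition}[factorization]\label{prop:factor}
For $k\in N\cap|\Sigma|$ with $n=|k|\ge1$,
\[
Z_k=\sum_{b_{i_1}+\dots+b_{i_n}=k}S_{i_1}\cdots S_{i_n}
=n!\sum_{\substack{l\in\bZ_{\ge0}^r\\ \sum l_ib_i=k}}\ \prod_{i=1}^r\frac{S_i^{l_i}}{l_i!}.
\]
\end{proposition}

\begin{proof}
We first factor the moduli space. A $\bT$-torsor on $\bP^1$ trivialized at $\infty$ is uniquely isomorphic to the torsor defining $E_k$, where $k$ is its degree. The same holds in families. So a based map, with $k$ unspecified, is a triple $(C,\cP,g)$. Here $\cP$ is a $\bT$-torsor on $\bP^1$, and $g:C\to\cP\times^{\bT}\cX$ is a stable map as before, subject only to $g(\infty)\in\cP$.

Such triples can be restricted to open subsets of $\bP^1$ and glued, since stability is a condition on the fibers of $C\to\bP^1$. By $(*)$, the map $g$ trivializes $\cP$ away from its roots. There the triple is canonically isomorphic to the trivial triple $(\bP^1,\bT\times\bP^1,1)$.

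Let $U$ be the space of ordered $n$-tuples of distinct points of $\bA^1$, which is \'etale over $\bA^n$. Take a family of triples with roots $(t_1,\dots,t_n)\in U$. For each $j$, glue its restriction to the complement of the other roots to the trivial triple on $\bP^1\setminus t_j$. The result $(C_j,\cP_j,g_j)$ has one simple root. So $\deg\cP_j$ is a lattice point of $|\Sigma|$ with $\su_3=1$, that is, one of the $b_i$. Conversely, $n$ triples with distinct simple roots glue to one triple. These constructions are mutually inverse, and give
\begin{equation}\label{eqn:factor}
\cM_k\times_{\bA^n}U\ \cong\coprod_{b_{i_1}+\dots+b_{i_n}=k}\big(\cM_{b_{i_1}}\times\dots\times\cM_{b_{i_n}}\big)\big|_U .
\end{equation}
Degrees of torsors add and weights multiply, because $\cP$ and the line bundles $g^*\cO(D_i)$ are trivialized away from the roots.

We next compare obstruction theories. A triple defines a map $\bar g:C\to\cA=[\cX/\bT]$, and
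\[
\bar g^*T_\cA=\big[N\otimes\cO_C\to g^*T_{E_k/\bP^1}\big]
\]
in degrees $-1,0$. This complex is acyclic away from the roots, where $\bar g$ lands in the open point $[\bT/\bT]$. Since $R\Gamma(C,\cO_C(-\infty))=0$, the complex \eqref{eqn:obs} equals $R\Gamma(C,\bar g^*T_\cA)$. By functoriality of the cotangent complex, the obstruction theory is then the one obtained by pushing forward the differential of the universal map $\bar g$.

Let $c_j:C\to C_j$ be the contraction. Near the fiber over $t_j$ we have $\bar g=\bar g_jc_j$, and off that fiber $\bar g_jc_j$ lands in the open point. On the universal curve we therefore have
\[
\bar g^*T_\cA=\bigoplus_{j=1}^n c_j^*\bar g_j^*T_\cA ,
\]
with summands of disjoint support. The $j$-th component of the differential of $\bar g$ is the differential of $\bar g_jc_j$, because a morphism to a complex is determined on any neighborhood of its support. As $Rc_{j*}\cO_C=\cO_{C_j}$, the obstruction theory on the left of \eqref{eqn:factor} is the direct sum of those on the right.

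Finally, the two sides have different bases, $\fM$ and $\fM^n$. Gluing curves is defined on the open part of $\fM^n$ where the $n$ curves differ from $\bP^1$ over disjoint sets. It is \'etale onto its image in $\fM$, since a deformation of $C\to\bP^1$ is trivial wherever this map is an isomorphism and there are no markings. Virtual classes are compatible with products and \'etale base change \cite[Section 7]{BF}, so \eqref{eqn:factor} preserves them. Pushing forward to $U$ gives the first equality. The second is the multinomial theorem.
\end{proof}

\subsection{The degree over the polynomial $t^n$}

\begin{proposition}[localization]\label{prop:local}
Let $k\in N$ lie in the interior of $\si$, and let $v\in\Bx(\si)$ be congruent to $k$. Then
\[
\sJ_{\si,v}(k)=\frac{Z_k}{|k|!}\prod_{i\in\si}\lfloor k_i\rfloor!
\]
for generic $k$. More precisely, after division by $Q^k$, the coefficients of any given monomial agree for all $k$ outside finitely many planes.
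\end{proposition}

\begin{proof}
Let $c\in\bC^*$ act on $E_k$ by $(x,t)\mapsto(c^kx,ct)$, with equivariant parameter $z$. The action is trivial on the fiber over $\infty$, so it induces an action on $\cM_k$. The map $P$ is equivariant for the weights $z,2z,\dots,nz$ on $\bA^n$. For dimension reasons the equivariant push-forward of the weighted virtual class is still $Z_k[\bA^n]$. By virtual localization \cite{GP}, the weighted contributions of the fixed loci of $\cM_k$ sum to $Z_k/(n!\,z^n)$.

A fixed map has $\pi\circ g=t^n$. It consists of the cap $t\mapsto t^k$, whose center goes to $\fp_\si$ in the sector $v$, and whatever is attached over $t=0$. The action on that fiber is given by $\su=kz$, so $p=k$. For generic $k$, it has the same fixed stable maps as $\bT$, up to any given degree.

In the chart $[\bC^3/G_\si]$ the cap is $(t^{k_i})_{i\in\si}$. The pointed cap is unobstructed and has no automorphisms. Its deformations are the motion of the marked point, of weight $z$, and the sections $t^{k_i-j}\partial_i$ of weight $jz$, for $i\in\si$ and $1\le j\le\lfloor k_i\rfloor$. Since $\sum\lfloor k_i\rfloor=n-|v|$, it contributes
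\[
D=\Big(z^{\,n-|v|+1}\prod_{i\in\si}\lfloor k_i\rfloor!\Big)^{-1}.
\]
Apply Lemma \ref{lem:cap} with the twisted part of $\btau$ as insertion. The cap and an attached curve of class $\beta$ carry the further weight $Q^k\prod_iQ_i^{D_i\cdot\beta}$. By Section \ref{sec:J}, this restores the divisor part of $\btau$. Hence $Z_k/(n!\,z^n)=D\cdot zJ_{\si,v}(\btau,z)$, which is the claim.
\end{proof}

\section{Mirror Symmetry for Disks}\label{sec:mirror}

\subsection{The $I$-function and the closed mirror map}
For $v\in\Bx(\si)$, define
\begin{equation}\label{eqn:I}
\sI_{\si,v}(s;p)=\sum_l s^l\,\frac{\prod_{i\in\si}\Gamma(1+p_i-v_i)}{\prod_{i=1}^r\Gamma(1+l_i)},
\end{equation}
where $l\in\bC^r$ is subject to
\[
\sum_{i=1}^r l_ib_i=p,\qquad l_j\in\bZ_{\ge0}\ \ (j\notin\si),\qquad l_i\in p_i-v_i+\bZ\ \ (i\in\si).
\]
The terms are indexed, independently of $p$, by the tuples $(l_j)_{j\notin\si}$ with $\sum_{j\notin\si} l_jb_j\equiv v$ modulo $N_\si$. So $s^{-p}\sI_{\si,v}$ is a series in the sense of Section \ref{sec:series}, with coefficients rational in $p$.

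The closed mirror map is
\[
\btau(s)=\sum_{i\le r'}\big(\log s_i+A_i(s)\big)D_i+\sum_{a>r'}A_a(s)\one_{b_a},
\]
where
\[
A_i(s)=\sum_{\substack{\beta\in\bZ^r,\ \beta_i<0\\ \beta_j\ge0\ (j\ne i)}}
\frac{(-1)^{\beta_i-1}(-\beta_i-1)!}{\prod_{j\ne i}\beta_j!}\,s^\beta,\qquad
A_a(s)=\sum_{\substack{\beta\in\bQ^r\\ \beta_j+c_{aj}\in\bZ}}s^\beta\prod_{j=1}^r\frac{\Gamma(1-c_{aj})}{\Gamma(1+\beta_j)},
\]
and both sums are restricted to $\sum\beta_jb_j=0$. The two computations of $Z_k$ now give the Calabi-Yau case of the theorem of \cite{CCIT,CCK}.

\begin{theorem}\label{thm:closed}
If $\btau=\btau(s)$, then $\sJ_{\si,v}(p)=\sI_{\si,v}(s;p)$ for all $\si$ and $v$.
\end{theorem}

\begin{proof}
By \eqref{eqn:S}, the substitution $s_i=S_i(Q)$ is the identity to leading order, so it is invertible. Make this substitution. Let $p=k$ be a point of $v+N_\si$ in the interior of $\si$. Then $p_i-v_i=\lfloor k_i\rfloor$, and only the terms of \eqref{eqn:I} with $l\in\bZ_{\ge0}^r$ survive. Propositions \ref{prop:factor} and \ref{prop:local} thus say that $\sJ_{\si,v}(k)=\sI_{\si,v}(s;k)$ for generic such $k$. These points are Zariski dense. After division by $Q^p$, each coefficient of either side is rational in $p$. Hence $\sJ_{\si,v}(p)=\sI_{\si,v}(s;p)$ identically.

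It remains to show that the inverse substitution is $\btau=\btau(s)$. Let $z\to\infty$, so that $p=\su/z\to0$. By \eqref{eqn:J},
\[
\sJ_{\si,0}=1+\sum_{i\in\si}\tau_ip_i+O(z^{-2}),\qquad \sJ_{\si,b_a}=\tau_a+O(z^{-1}).
\]
In \eqref{eqn:I}, write $s^l=s^ps^\beta$, so that $\sum\beta_jb_j=0$. For $v=b_a$, the value at $p=0$ is $A_a(s)$. For $v=0$, every nonzero $\beta$ has a negative entry, because $\sum\beta_j=0$. Each negative entry contributes a factor
\[
\frac{\Gamma(1+p_i)}{\Gamma(1+p_i+\beta_i)}=(-1)^{\beta_i-1}(-\beta_i-1)!\,p_i+O(z^{-2}).
\]
So $\sI_{\si,0}=1+\sum_{i\in\si}(\log s_i+A_i(s))p_i+O(z^{-2})$. Comparing for all $\si$ gives $\btau=\btau(s)$.
\end{proof}

\subsection{The framed mirror curve}
From now on set $s_1=s_2=s_3=1$. This loses nothing, since a relation $\beta$ is determined by $\beta_4,\dots,\beta_r$. The mirror curve is the zero locus of
\[
H(x,y)=1+y^\fm+R(x,y),\qquad R(x,y)=\sum_{i\ne2,3}s_i\,x^{m_i}y^{n_i-fm_i}.
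\]
We work in the region where all $s_ix^{m_i}$, $i\ne2,3$, are small. Near the large radius limit, this is a disk in $x$ for an outer brane and an annulus for an inner brane. By Rouch\'e's theorem, $H$ has there exactly one root $y_\eta$ near each $\zeta_\eta$.

Let $L_d$ be the set of nonzero $l\in\bQ^r$ with
\[
\sum_{i=1}^r l_ib_i=d(1,f,0),\qquad l_i\in\bZ_{\ge0}\ \ (i\ne2,3).
\]
For such $l$ we have
\[
d=\sum_{i\ne2,3}l_im_i,\qquad -\fm l_2=\sum_{i\ne2,3}l_i(n_i-fm_i),\qquad n:=-l_2-l_3=\sum_{i\ne2,3}l_i\ge1 .
\]
In particular $\fm l_2$ and $\fm l_3$ are integers. Fix $\eta$, write $\zeta=\zeta_\eta$, and define
\begin{equation}\label{eqn:C}
C_l=-\frac{\zeta^{\fm l_3}}{\fm}\,\frac{\prod_{j=1}^{n-1}(l_2+j)}{\prod_{i\ne2,3}l_i!}
=\frac{\zeta^{-\fm l_2}}{\fm}\,\frac{\prod_{j=1}^{n-1}(l_3+j)}{\prod_{i\ne2,3}l_i!}.
\end{equation}
The two expressions agree because $\zeta^\fm=-1$ and $l_3+j=-(l_2+n-j)$.

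\begin{lemma}\label{lem:residue}
$\displaystyle\log(y_\eta/\zeta)=\sum_{d\in\bZ}x^d\sum_{l\in L_d}C_l\,s^l$, and the series converges absolutely.
\end{lemma}

\begin{proof}
Integrate over a small circle about $\zeta$, on which the absolute values of the terms of $R$ sum to less than $|1+y^\fm|$. Writing $\oint$ for the integral divided by $2\pi\sqrt{-1}$, the residue theorem and integration by parts give
\[
\log\frac{y_\eta}{\zeta}=\oint\log\frac y\zeta\ d\log\frac{H}{1+y^\fm}
=-\oint\log\Big(1+\frac{R}{1+y^\fm}\Big)\frac{dy}y
=\sum_{n\ge1}\frac1n\oint\frac{R^n}{(-1-y^\fm)^n}\frac{dy}y .
\]
The terms of $R^n$ are $n!\,s^lx^dy^{-\fm l_2}/\prod_{i\ne2,3}l_i!$. Substitute $y=\zeta t^{1/\fm}$. The coefficient of $s^lx^d$ becomes
\[
\frac{\zeta^{-\fm l_2}}{\fm}\,\frac{(n-1)!}{\prod_{i\ne2,3}l_i!}\ \operatorname*{Res}_{t=1}\frac{t^{-l_2-1}\,dt}{(t-1)^n}.
\]
The residue is $\binom{-l_2-1}{n-1}=\binom{l_3+n-1}{n-1}$, which gives the second expression in \eqref{eqn:C}.
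\end{proof}

\subsection{The open mirror theorem}
With $\sw_1,\sw_2,\sw_3$ the tangent weights at $\fp_{\si_+}$, the mirror maps of \cite{FLT} are
\begin{equation}\label{eqn:mirror-maps}
\btau_2=\btau(s)-\sum_{i=1}^3A_i(s)\,\sw_i,\qquad X=x\exp\Big(\sum_{i=1}^3w_iA_i(s)\Big).
\end{equation}
Thus $\btau_2$ is the equivariant lift whose divisor part vanishes at $\fp_{\si_+}$.

\begin{proof}[Proof of Theorem \ref{thm:main}]
By the string equation, replacing $\btau(s)$ by $\btau_2$ multiplies $J$ by $\exp(-\sum_{i=1}^3 A_i\sw_i/z)$. At $p=d(1,f,0)$ this factor is $(x/X)^d$. So \eqref{eqn:F} and Theorem \ref{thm:closed} give
\[
F_\eta(\btau_2,X)=\sum_{d,\lambda}x^d\,\zeta^{-\lambda}\,\big[z^{1-|v|}D_{d,\lambda}\ \sI_{\si,v}(s;p)\big]_{\theta=f},
\qquad p=d(1,\theta,0).
\]

Let $d>0$, and keep $\theta$ generic for the moment. In \eqref{eqn:I}, $l_1$ is an integer, and the terms with $l_1<0$ vanish. Since $l_3-\alpha_3\in\bZ$, the reflection formula gives
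\[
\frac{\Gamma(-\alpha_3)\,\Gamma(1+\alpha_3)}{\Gamma(1+l_3)}=(-1)^{l_3-\alpha_3}\,\Gamma(-l_3).
\]
The factors $\Gamma(1+\alpha_1)$ and $\Gamma(1+\alpha_2)$ cancel between \eqref{eqn:disk} and \eqref{eqn:I}. Hence
\[
z^{1-|v|}D_{d,\lambda}\ \sI_{\si,v}
=-\frac1{\fm d}\sum_l(-1)^{\lfloor\kappa_3\rfloor+l_3-\alpha_3}\,\frac{s^l}{\prod_{i\ne2,3}l_i!}\,\frac{\Gamma(-l_3)}{\Gamma(1+l_2)} .
\]
The last ratio is the polynomial $\prod_{j=1}^{n-1}(l_2+j)$, where $n=\sum_{i\neq 2,3}l_i\ge1$. So we may set $\theta=f$.

Then $\alpha_3=\lfloor\kappa_3\rfloor-\lambda/\fm$, and the sum runs over the $l\in L_d$ with $\fm l_3\equiv-\lambda$ modulo $\fm$. Every $l\in L_d$ occurs for exactly one $\lambda$. Its sign combines with $\zeta^{-\lambda}$ to give
\[
(-1)^{l_3+\lambda/\fm}\,\zeta^{-\lambda}=\zeta^{\fm l_3}.
\]
By the first expression in \eqref{eqn:C}, the coefficient of $x^d$ in $F_\eta$ is $\frac1d\sum_{l\in L_d}C_ls^l$.

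Let $d<0$. For an outer brane there are no disks, and $L_d$ is empty. For an inner brane, the same computation applies with $(4,3,2)$ in place of $(1,2,3)$. Now the prefactor is $-1/(\fm|d|)=1/(\fm d)$, and $\alpha_2=\lfloor\kappa_2\rfloor+\lambda/\fm$. The phase is
\[
(-1)^{l_2-\lambda/\fm}\,\zeta^{-\lambda}=\zeta^{-\fm l_2}.
\]
By the second expression in \eqref{eqn:C}, the coefficient of $x^d$ is again $\frac1d\sum_{l\in L_d}C_ls^l$.

Therefore
\[
x\frac{\partial}{\partial x}F_\eta(\btau_2,X)=\sum_{d\ne0}x^d\sum_{l\in L_d}C_l\,s^l .
\]
By Lemma \ref{lem:residue}, this series converges and differs from $\log y_\eta$ by a function of $s$ alone. Applying $x\,\partial/\partial x$ once more proves the theorem.
\end{proof}

\begin{example}\label{ex:A1}
Let $\cX=[\bC^2/\bmu_2]\times\bC$, with the brane on the gerby leg and $f=0$. Then $\fm=2$, $b_1=(1,0,1)$, $b_4=(0,1,1)$, and $H=1+y^2+x+s_4y$. The mirror maps are $\tau_4=s_4+s_4^3/24+\cdots$ and $X=x$. Formula \eqref{eqn:disk} gives $zD_{1,0}=\frac12$ and $D_{1,1}=\frac14$. So the coefficient of $X$ in $F_\eta$ is $\frac12+\frac14\zeta^{-1}\tau_4+O(\tau_4^2)$. On the curve at $x=0$,
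\[
\frac{\partial\log y}{\partial x}=-\frac1{y(2y+s_4)}=\frac12+\frac14\zeta^{-1}s_4+O(s_4^2).
\]
\end{example}

\begin{remark}\label{rem:conventions}
We compare conventions with the January 2022 version of \cite{FLT}.
\begin{itemize}
\item[(i)] The parameters $q$ used there are related to $s$ by the monomial substitution $s^\beta=q^\beta$. Using fewer extra vectors amounts to setting some $s_a$ to zero. We set the Novikov variables to $1$, since by the divisor equation $\btau_2$ already records the degree, including that of the compact leg when $d<0$.
\item[(ii)] The operator $(x\,\partial/\partial x)^2$ is the one in Section 4 of \cite{FLT}. It is misprinted as $\partial^2/\partial x^2$ in the introduction there.
\item[(iii)] The theorem involves a choice of labeling of the $\fm$ branches. Ours is shifted by one from the labeling displayed in Section 4 of \cite{FLT}. It is the labeling forced by the factor $\xi_0^\lambda$, as Example \ref{ex:A1} illustrates.
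\item[(iv)] For $d<0$ and $\lambda\ne0$, the orientation sign printed in \cite{FLT} is that of \eqref{eqn:disk} with $\lambda$ represented by $\lambda-\fm$. The product $\xi_0^\lambda D_{d,\lambda}$ does not depend on the representative if the same one is used in both factors, and we read the definition in this way. Mixing the two representatives would reverse the sign of exactly these terms of the disk potential.
\end{itemize}
\end{remark}

\end{document}
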